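\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Y}{\mathbf{Y}}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Derivatives of zeta and Montgomery's conjecture]
{Derivatives of zeta on the 1-line, zeta sums and Montgomery's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Y_\ell$ be the $\ell$-th moment of the Dickman function. We prove that the formula
\[
\max_{\sqrt T\leqslant t\leqslant T}\big|\zeta^{(\ell)}(1+it)\big|=\Y_\ell\big(\log_2T+\log_3T+O(1)\big)^{\ell+1},
\]
taken uniformly for $\ell$ up to a small power of $\log T$, is equivalent to Montgomery's conjecture for $\log|\zeta|$ on a single vertical line near the 1-line. Lamzouri's sharp form of that conjecture implies the upper bound for $|\zeta(1+it)|$ predicted by Granville and Soundararajan, including its constant term, and a three-term bound for every derivative. We also prove that Yang's conjecture on approximating zeta sums by sums over smooth numbers is equivalent to each of three upper bounds: one for the sums, one for $\zeta$ in the strip, and one for the derivatives on the 1-line. The proofs use the recently obtained zero-free half-plane. The conjectures themselves remain open.
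\end{abstract}
\maketitle

\section{Introduction}

We study how large the derivatives of the Riemann zeta function can be on the 1-line. Let $\rho$ be the Dickman function and let $\Y_\ell=\int_0^\infty u^\ell\rho(u)\,du$. Yang \cite{Y} showed that the maximum of $|\zeta^{(\ell)}(1+it)|$ on $[T,2T]$ is at least $(\Y_\ell+o(1))(\log_2T)^{\ell+1}$. He also showed that on the Riemann Hypothesis (RH) it is at most $2^{\ell+1}$ times this, and that the lower bound is sharp if a certain conjecture on zeta sums holds. We have not been able to prove that it is sharp. We show instead that this question and the conjecture on zeta sums are forms of an older problem, the size of $\zeta$ in the critical strip.

We fix $\Theta\in[\frac12,1)$ such that no Dirichlet $L$-function, $\zeta$ included, vanishes for $\Real s>\Theta$. By the preprint \cite{OA} one may take $\Theta=7/8$. This is our only recent input, and a reader who prefers may treat the existence of $\Theta$ as a hypothesis.

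Montgomery \cite{M} conjectured that
\[
\mathcal C(\sigma)=\limsup_{t\to\infty}\frac{\log|\zeta(\sigma+it)|}{(\log t)^{1-\sigma}(\log_2t)^{-\sigma}}
\]
is finite for $\frac12<\sigma<1$.

\begin{theorem}\label{TwoTerm}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] $\mathcal C(\sigma)<\infty$ for at least one $\sigma\in(\Theta,1)$.
\item[(ii)] There is $c>0$ such that, for large $T$ and uniformly for integers $0\leqslant\ell\leqslant(\log T)^c$,
\[
\max_{\sqrt T\leqslant t\leqslant T}\big|\zeta^{(\ell)}(1+it)\big|=\Y_\ell\big(\log_2T+\log_3T+O(1)\big)^{\ell+1}.
\]
\end{enumerate}
\end{theorem}

The term $O(1)$ can also be bounded in terms of $\mathcal C(\sigma)$. Put
\[
\gamma_0=0,\qquad \gamma_\ell=\frac{\gamma\,\ell\,\Y_{\ell-1}}{(\ell+1)\Y_\ell}\quad(\ell\geqslant1),
\]
so that $\gamma_1=\gamma/2$ and $\gamma_2=4\gamma/9$.

\begin{theorem}\label{ThreeTerm}
Let $b$ be a real number with $\liminf_{\sigma\to1^-}\big(\mathcal C(\sigma)-\frac1{1-\sigma}\big)\leqslant b$. Then for each fixed $\ell\geqslant0$,
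\[
\big|\zeta^{(\ell)}(1+it)\big|\leqslant\Y_\ell\big(\log_2t+\log_3t+b-\gamma_\ell+o(1)\big)^{\ell+1},\qquad t\to\infty.
\]
\end{theorem}

Let $I_0$ be the modified Bessel function. Lamzouri \cite{La} conjectured that
\begin{equation}\label{Lam}
\mathcal C(\sigma)=G(\sigma)^\sigma\sigma^{-2\sigma}(1-\sigma)^{\sigma-1},\qquad G(\sigma)=\int_0^\infty\frac{\log I_0(u)}{u^{1+1/\sigma}}\,du .
\end{equation}
Granville and Soundararajan \cite{GS2} conjectured that the maximum of $|\zeta(1+it)|$ on $[T,2T]$ is $e^\gamma(\log_2T+\log_3T+C_1+o(1))$, where
\[
C_1=1+\int_0^1\frac{\log I_0(u)}{u^2}\,du+\int_1^\infty\frac{\log I_0(u)-u}{u^2}\,du .
\]

\begin{corollary}\label{LamGS}
If \eqref{Lam} holds with $\leqslant$ in place of $=$ along a sequence $\sigma\to1^-$, then Theorem \ref{ThreeTerm} applies with $b=C_1$. In particular
\[
|\zeta(1+it)|\leqslant e^\gamma\big(\log_2t+\log_3t+C_1+o(1)\big).
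\]
\end{corollary}

We turn to zeta sums. Let $\Psi(x,y;f)$ be the sum of $f(n)$ over the $n\leqslant x$ with no prime factor above $y$. We write $\Psi(x,y)$ when $f=1$, and $\Psi(x,y;t)$ when $f(n)=n^{-it}$. The following is Conjecture 1 of \cite{Y}.

\begin{conjecture*}[Yang]
For some $A>0$, with $y=(\log T+\log^2x)(\log_2T)^A$, the relation
\[
\sum_{n\leqslant x}n^{-it}=\Psi(x,y;t)+o\big(\Psi(x,y)\big)\qquad(T\to\infty)
\]
is uniform in $1\leqslant x\leqslant T$ and $2T\leqslant t\leqslant5T$.
\end{conjecture*}

\begin{theorem}\label{Equiv}
Yang's conjecture is equivalent to each of the following statements.
\begin{enumerate}
\item[(S)] For some $A>0$, with $x,t,y$ as above, $\ \sum_{n\leqslant x}n^{-it}\ll\Psi(x,y)$.
\item[(M)] For some $B\geqslant1$ and all large $t$,
\[
\log|\zeta(\sigma+it)|\leqslant(\log t)^{1-\sigma}(\log_2t)^B\qquad\text{when}\quad\frac12+B\,\frac{\log_3t}{\log_2t}\leqslant\sigma\leqslant1 .
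\]
\item[(D)] For some $A>0$, all large $t$ and all integers $0\leqslant\ell\leqslant\log t$,
\[
\big|\zeta^{(\ell)}(1+it)\big|\leqslant\Y_\ell\big(\log(\log t+\ell^2)+A\log_3t\big)^{\ell+1}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Thus the conjectured approximation is no stronger than the bound (S) that it trivially implies. Moreover \cite[Thm 7]{Y}, which deduces the sharpness of $\Y_\ell$ from the conjecture, has a converse once uniformity in $\ell$ is required.
\end{remark}

On RH this places the conjecture between two bounds on the critical line.

\begin{corollary}\label{Critical}
Assume RH. If $\log|\zeta(\frac12+it)|\leqslant(\log t)^{1/2}(\log_2t)^{O(1)}$ for large $t$, then Yang's conjecture holds. If Yang's conjecture holds, then for some $C$ and all large $t$,
\[
\log\big|\zeta(\tfrac12+it)\big|\leqslant C\,\frac{\log t\,\log_3t}{(\log_2t)^2}.
\]
\end{corollary}

The first hypothesis is weaker than the conjecture of Farmer, Gonek and Hughes \cite{FGH}. The last bound is stronger than Littlewood's $O(\log t/\log_2t)$, which is what RH is known to give.

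Yang's conjecture is modelled on Conjecture 1 of Granville and Soundararajan \cite{GS1}. That conjecture predicts
\[
\sum_{n\leqslant x}\chi(n)=\Psi(x,y;\chi)+o\big(\Psi(x,y;\chi_0)\big),\qquad y=(\log q+\log^2x)(\log_2q)^A,
\]
for non-principal $\chi$ (mod $q$) and $x\leqslant q$. The mixed Conjecture 2 of \cite{Y} is the same statement for $\chi(n)n^{-it}$, with $2T\leqslant t\leqslant5T$, $x\leqslant\min(q,T)$, and $qT$ in place of $q$ in the definition of $y$. A counterexample of Gou and Xu for composite moduli is reported in \cite{DZZ}, so we consider these two conjectures for prime moduli.

\begin{theorem}\label{Char}
\textup{(a)} Fix $\sigma\in(\Theta,1)$ and $C>0$. There is $c>0$ with the following property. If $q$ is large and a non-principal $\chi$ \textup{(mod $q$)} satisfies
\[
\log|L(\sigma+i\tau,\chi)|\leqslant C(\log q)^{1-\sigma}(\log_2q)^{-\sigma}\qquad(|\tau|\leqslant q),
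\]
then $|L^{(\ell)}(1,\chi)|\leqslant\Y_\ell(\log_2q+\log_3q+O(1))^{\ell+1}$ uniformly for $0\leqslant\ell\leqslant(\log q)^c$.

\textup{(b)} Suppose that for some $B\geqslant1$, all large $Q$, and all non-principal $\chi$ of prime modulus at most $Q$,
\[
\log|L(\sigma+i\tau,\chi)|\leqslant(\log Q)^{1-\sigma}(\log_2Q)^B\qquad\Big(|\tau|\leqslant Q,\quad\frac12+B\,\frac{\log_3Q}{\log_2Q}\leqslant\sigma\leqslant1\Big).
\]
Then the Granville--Soundararajan conjecture and the mixed conjecture hold for prime moduli.
\end{theorem}

We now describe earlier work. Littlewood proved that $\limsup|\zeta(1+it)|/\log_2t$ is at least $e^\gamma$, and at most $2e^\gamma$ on RH (see \cite[Thms 8.9(A), 14.9]{T}). The secondary term $\log_3T$ entered the lower bound in \cite{GS2}, and was obtained with error $O(1)$ by Aistleitner, Mahatab and Munsch \cite{AMM}. In the strip, Montgomery \cite{M} proved that $\mathcal C(\sigma)>0$.

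That better bounds in the strip give a shorter Euler product is a classical idea. On RH, the convexity argument of Littlewood and Titchmarsh \cite[Ch.~XIV]{T} leads from Montgomery's conjecture to the constant $e^\gamma$. In its usual form it loses powers of $\log_2t$ in the length of the product, and so does not give the second and third terms in Theorems \ref{TwoTerm} and \ref{ThreeTerm}. Avoiding this loss, keeping uniformity in $\ell$, and reversing the implications are what we add.

Conditional approximations of character sums by smooth sums go back to Montgomery and Vaughan \cite{MV}. They were sharpened in \cite[Thm 2]{GS1} and transferred to zeta sums in \cite[Thm 5]{Y}. The work closest to Theorem \ref{Equiv} is that of Dong, Zhao and Zhou \cite{DZZ}. They proved Yang's conjecture on RH for $x\geqslant T^a$, by showing that both sums are small there. They also deduced the Lindel\"of Hypothesis from (S) by Rankin's method. We use both of these ideas.

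Our results rest on two propositions about a single $L$-function. Call $(f,T)$ \emph{admissible} if $T$ is large and $f(n)=\chi(n)n^{-it}$, where either $\chi=1$ and $2T\leqslant t\leqslant5T$, or $\chi$ is non-principal modulo $q$ and $q(|t|+1)\leqslant T$. We write $F(s)=L(s+it,\chi)$ for the Dirichlet series of $f$.

\begin{proposition}\label{Line}
Fix $\sigma_0\in(\Theta,1)$. There are $c,C>0$ with the following property. Let $(f,T)$ be admissible, let $\log T\leqslant z\leqslant\log^2T$, and suppose that
\[
\log|F(\sigma_0+i\tau)|\leqslant z^{1-\sigma_0}/\log z\qquad(|\tau|\leqslant T).
\]
Then $|F^{(\ell)}(1)|\leqslant\Y_\ell(\log z+C)^{\ell+1}$ for $0\leqslant\ell\leqslant(\log T)^c$.
\end{proposition}

\begin{proposition}\label{Smooth}
For each $B\geqslant1$ there is $A>0$ with the following property. Let $(f,T)$ be admissible, let $\log T\leqslant z\leqslant\log^2T$, and suppose that
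\begin{equation}\label{hyp}
\log|F(\sigma+i\tau)|\leqslant z^{1-\sigma}(\log_2T)^B\qquad\Big(|\tau|\leqslant\frac{3T}2,\quad\frac12+B\,\frac{\log_3T}{\log_2T}\leqslant\sigma\leqslant1\Big).
\end{equation}
Then for $1\leqslant x\leqslant T$ and $(z+\log^2x)(\log_2T)^A\leqslant y\leqslant\log^3T$,
\[
\sum_{n\leqslant x}f(n)=\Psi(x,y;f)+O\Big(\frac{\Psi(x,y)}{(\log_2T)^2}\Big).
\]
\end{proposition}

\begin{remark}
If $F$ satisfies its Riemann Hypothesis, then \eqref{hyp} holds with $z=\log^2T$ by Littlewood's bound. So the factor $\log^2x$ in the cutoffs of \cite[Thm 2]{GS1} and \cite[Thm 5]{Y} can be replaced by a power of $\log_2T$, for all $x\leqslant T$.
\end{remark}

\textbf{Notations:} $\log_j$ is the $j$-fold iterated logarithm, $\gamma$ is Euler's constant, $p$ is a prime, and $s=\sigma+i\tau$. We put
\[
\zeta(s,y)=\prod_{p\leqslant y}(1-p^{-s})^{-1},\qquad E(w)=\sum_{j\geqslant1}\frac{w^j}{j\cdot j!}.
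\]
Note that $E(w)\leqslant e^w$ for $w\geqslant0$, and $E(w)\asymp e^w/w$ for $w\geqslant1$. Constants may depend on $\Theta$ and on parameters described as fixed.

\section{Preliminary Results}

\begin{lemma}\label{Dickman}
For $Z>0$ and all complex $w$,
\begin{equation}\label{gen}
\sum_{\ell\geqslant0}\Y_\ell Z^{\ell+1}\frac{w^\ell}{\ell!}=e^\gamma Z\exp\big(E(Zw)\big).
\end{equation}
For $\ell\geqslant1$ and $\xi=\log(\ell+1)$,
\begin{equation}\label{saddleY}
\Y_\ell\leqslant\ell!\,\xi^{-\ell}e^{\gamma+E(\xi)}\ll\ell^2\,\Y_\ell .
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{gen} is the Laplace transform of $\rho$ \cite[Lemma 2.6]{HT2}, and it gives the first inequality in \eqref{saddleY}. For the second we may assume that $\ell$ is large. Put $u=\ell/\xi$, so that $e^\xi=1+u\xi$. The formula of de Bruijn and Alladi \cite[\S2]{HT2} gives $\rho(u)\asymp u^{-1/2}e^{-u\xi+E(\xi)}$. Since $\rho$ decreases, integrating over $[u-1/\xi,u]$ gives
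\[
\Y_\ell\gg\xi^{-1}u^\ell\rho(u)\gg\xi^{-1}u^{-1/2}(\ell/e)^\ell\xi^{-\ell}e^{E(\xi)}.
\]
Stirling's formula completes the proof.
\end{proof}

By \eqref{gen} we have $\Y_\ell\geqslant e^\gamma$ for all $\ell$. Next let $\alpha=\alpha(x,y)>0$ be the point at which $x^\sigma\zeta(\sigma,y)$ is least, so that
\begin{equation}\label{saddle}
\sum_{p\leqslant y}\frac{\log p}{p^\alpha-1}=\log x .
\end{equation}

\begin{lemma}\label{HT}
If $y$ is large and $x\geqslant y\geqslant\log x$, then $\alpha<1$ and $x^\alpha\zeta(\alpha,y)\ll\Psi(x,y)\log x$.
\end{lemma}

\begin{proof}
At $\alpha=1$ the sum in \eqref{saddle} would be $\log y-\gamma+o(1)<\log x$, so $\alpha<1$. When $\log x/\log y$ exceeds a large constant, \cite[Thms 1, 2]{HT1} give $\Psi(x,y)\gg x^\alpha\zeta(\alpha,y)(\log x\log y)^{-1/2}$. Otherwise $\Psi(x,y)\gg x$, while $x^\alpha\zeta(\alpha,y)\leqslant x\,\zeta(1,y)\ll x\log y$.
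\end{proof}

For admissible $(f,T)$, the function $F$ is holomorphic for $|\tau|\leqslant3T/2$. In this range $|F(s)|\leqslant T^{O(1)}$ for $\sigma\geqslant\frac12$, and $F(s)\ll\log T$ for $\sigma\geqslant1$. Put
\[
P_v(s)=\sum_{2\leqslant n\leqslant v}\frac{\Lambda(n)f(n)}{n^s\log n}.
\]
The next two lemmas are standard; compare \cite[Lemma 1]{GS2}.

\begin{lemma}\label{Perron}
Let $\frac12\leqslant a<1$ and $M\geqslant1$. Suppose that $\log F$ is holomorphic with $|\log F|\leqslant M$ for $a\leqslant\sigma\leqslant3$, $|\tau|\leqslant5T/4$. Then for $2\leqslant v\leqslant T^{1/3}$ and $|\tau|\leqslant T$ we have $P_v(i\tau)\ll Mv^a\log v$, and
\[
\log F(s)=P_v(s)+O_\varepsilon\big(Mv^{a-\sigma}\log v\big)\qquad(a+\varepsilon\leqslant\sigma\leqslant2).
\]
\end{lemma}

\begin{proof}
We may assume that $v-\frac12$ is an integer. Express $P_v(s)$ by Perron's formula for $\log F(s+w)v^w/w$, on the line $\Real w=\max(1-\sigma,0)+1/\log v$ and truncated at height $v^2$. Move the line to $\Real w=a-\sigma$. The truncation error and the three new sides contribute $O(Mv^{a-\sigma}\log v)$. The pole at $w=0$ is crossed when $\sigma\geqslant a+\varepsilon$, and is not crossed when $\sigma=0$.
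\end{proof}

\begin{lemma}\label{Short}
Fix $\sigma_0\in(\Theta,1)$. There is $K\geqslant3$ such that, for admissible $(f,T)$ and $X=(\log T)^K$,
\[
\log F(s)=P_X(s)+O(1/\log T)\qquad(\sigma_0\leqslant\sigma\leqslant2,\ |\tau|\leqslant T).
\]
\end{lemma}

\begin{proof}
Apply the Borel--Carath\'eodory theorem to discs centred on the line $\sigma=2$. It shows that Lemma \ref{Perron} holds with $a=(\Theta+\sigma_0)/2$ and $M\ll\log T$. Now take $K$ large.
\end{proof}

The last lemma is the lower bound in Theorem \ref{TwoTerm}. Its proof is a direct adaptation of the resonance method \cite{So1} in the form given in \cite{AMM}.

\begin{lemma}\label{Lower}
There is an absolute constant $C$ such that, for large $T$ and $0\leqslant\ell\leqslant\sqrt{\log T}$,
\[
\max_{\sqrt T\leqslant t\leqslant T}\big|\zeta^{(\ell)}(1+it)\big|\geqslant\Y_\ell(\log_2T+\log_3T-C)^{\ell+1}.
\]
\end{lemma}

\begin{proof}
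Let $D(t)=\sum_{n\leqslant T}(\log n)^\ell n^{-1-it}$, so that $|D(t)|\leqslant T^{o(1)}$. Use \cite[Thm 4.11]{T} and Cauchy's estimate on a circle of radius $1/\log T$. For $\sqrt T\leqslant|t|\leqslant T$ this gives
\[
(-1)^\ell\zeta^{(\ell)}(1+it)=D(t)+O\big(\ell!\,(\log T)^\ell\,T^{-1/2}\big)=D(t)+o(1).
\]
Let $y=\frac1{10}\log T\log_2T$, let $r$ be completely multiplicative with $r(p)=\max(1-p/y,0)$, and put $R(t)=\sum_nr(n)n^{it}$. Since $\log R(0)=\sum_{p\leqslant y}\log(y/p)\sim y/\log y$, we have $|R(t)|^2\leqslant T^{1/4}$.

The weight $\Phi(t)=\exp(-(t\log T/T)^2)$ has a positive Fourier transform. Expanding $|R|^2=\sum_{m,k}r(m)r(k)(m/k)^{it}$ and discarding terms, we obtain
\[
I:=\int|R|^2\Phi\,dt\gg\frac T{\log T},\qquad\int n^{-it}|R|^2\Phi\,dt\geqslant r(n)I .
\]
For the second inequality we kept the terms with $n\mid m$. The ranges $|t|\leqslant\sqrt T$ and $|t|\geqslant T$ contribute $o(I)$ to $\int D|R|^2\Phi\,dt$. Hence the maximum in the lemma is at least $\sum_{n\leqslant T}r(n)(\log n)^\ell/n-o(1)$. The condition $n\leqslant T$ may be dropped, since the other terms contribute at most $\ell!\,6^\ell\,T^{-1/6}\zeta(\frac23,y)=o(1)$.

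For $|w|<1$ we have
\[
\sum_nr(n)n^{w-1}=\exp\Big(\sum_{j\geqslant0}k_j\frac{w^j}{j!}\Big),\qquad k_j=\sum_{n\geqslant2}\frac{\Lambda(n)r(n)}n(\log n)^{j-1}.
\]
Let $Z=\log y-C'$ with $C'$ a large constant. Mertens' estimates give $e^{k_0}\geqslant e^\gamma Z$, and $\sum_{n>e^u}\Lambda(n)r(n)/n\geqslant Z-u$ for $0\leqslant u\leqslant Z$. By partial summation, $k_j\geqslant Z^j/j$ for all $j\geqslant1$. Comparing coefficients with \eqref{gen} gives $\sum_nr(n)(\log n)^\ell/n\geqslant\Y_\ell Z^{\ell+1}$.
\end{proof}

\section{Proof of Proposition \ref{Line}}

\begin{proof}
Take $K$ and $X$ from Lemma \ref{Short}, and put
\[
P=P_X,\qquad Z=\log z,\qquad M=z^{1-\sigma_0}/Z,\qquad\eta=(1-\sigma_0)/2 .
\]

We first bound sums over primes without losing a logarithm. The argument is in the spirit of the convolution formulas of Selberg and Tsang \cite{Ts}. Let $h(\tau)=\Real P(\sigma_0+i\tau)$. Then $h(\tau)\leqslant M+1$ for $|\tau|\leqslant T$, and $|h(\tau)|\leqslant X$ for all $\tau$. Also
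\[
\int_{-\infty}^\infty\frac{h(\tau)}{1+\tau^2}\,d\tau=\pi\Real P(\sigma_0+1)=O(1).
\]
Since $|h|=2\max(h,0)-h$, it follows that $\int|h(\tau)|(1+\tau^2)^{-1}d\tau\ll M$.

Let $g$ be smooth with compact support in $(0,\infty)$, and let $\widehat g(\tau)=\int g(u)e^{i\tau u}du$. As $g(-\log n)=0$, Fourier inversion gives
\[
\sum_{2\leqslant n\leqslant X}\frac{\Lambda(n)f(n)}{n^{\sigma_0}\log n}\,g(\log n)=\frac1\pi\int h(\tau)\,\widehat g(\tau)\,d\tau\ll M\big(\|g\|_1+\|g''\|_1\big).
\]
Given $z\leqslant v\leqslant X$, put $\delta=(z/v)^\eta$, so that $v^{-1/4}\leqslant\delta\leqslant1$. Take $g(u)=ue^{\sigma_0u}\phi(u)$, where $0\leqslant\phi\leqslant1$ is a smooth cutoff supported in $[\frac12,\log v]$ and equal to $1$ on $[\log2,\log v-\delta]$. We can arrange that $\|g\|_1+\|g''\|_1\ll\delta^{-1}v^{\sigma_0}\log v$. Removing the smoothing costs $O(\delta v)$ by the Brun--Titchmarsh inequality. Since $\log v\leqslant KZ$, we find that
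\[
\sum_{n\leqslant v}\Lambda(n)f(n)\ll\delta^{-1}v\,(z/v)^{2\eta}+\delta v\ll v\,(z/v)^\eta .
\]
Put $m(u)=\sum_{e^u<n\leqslant X}\Lambda(n)f(n)/n$. By partial summation and Mertens' theorem,
\begin{equation}\label{tail}
m(u)\ll e^{-\eta(u-Z)}\quad(u\geqslant Z),\qquad|m(u)|\leqslant Z-u+O(1)\quad(0\leqslant u\leqslant Z).
\end{equation}

Next we write
\begin{equation}\label{kappa}
P(1-w)=\sum_{j\geqslant0}\kappa_j\frac{w^j}{j!},\qquad\kappa_j=\sum_{2\leqslant n\leqslant X}\frac{\Lambda(n)f(n)}n(\log n)^{j-1}.
\end{equation}
By \eqref{tail} and Mertens' theorem, $|\kappa_0|\leqslant\log Z+\gamma+O(1/Z)$ and $|\kappa_1|\leqslant Z+O(1)$. Let $J=\eta Z/2$. For $2\leqslant j\leqslant J$ we have, uniformly,
\begin{align*}
|\kappa_j|&\leqslant(j-1)\int_0^\infty u^{j-2}|m(u)|\,du\\
&\leqslant\frac{Z^j}j+O\Big(Z^{j-1}+jZ^{j-2}\int_0^\infty e^{jv/Z-\eta v}\,dv\Big)=\frac{Z^j}j+O(Z^{j-1}).
\end{align*}
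So for a large constant $C'$ and $W=Z+C'$,
\[
|e^{\kappa_0}|\leqslant e^\gamma W,\qquad|\kappa_j|\leqslant W^j/j\quad(1\leqslant j\leqslant J).
\]
Let $H(w)=\exp\big(\sum_{j\leqslant J}\kappa_jw^j/j!\big)$. Its Taylor coefficients are bounded in modulus by those of $e^\gamma W\exp(E(Ww))$. In particular $|H^{(\ell)}(0)|\leqslant\Y_\ell W^{\ell+1}$, by \eqref{gen}.

For $j>J$ we use the trivial bound $|\kappa_j|\leqslant2(KZ)^j$. Let $r_0=\eta/(2e^2K)$. For $|w|\leqslant r_0$ these terms contribute at most $2\sum_{j>J}e^{-j}\ll z^{-\eta/2}$ to \eqref{kappa}. Therefore
\[
F(1-w)=H(w)\big(1+O((\log T)^{-\eta/2})\big)\qquad(|w|\leqslant r_0).
\]
Take $c=r_0/2$, which is less than $\eta/8$. For $1\leqslant\ell\leqslant(\log T)^c$, apply Cauchy's estimate to the error term on the circle $|w|=\log(\ell+1)/W\leqslant r_0$. By \eqref{saddleY},
\[
|F^{(\ell)}(1)|\leqslant\Y_\ell W^{\ell+1}\big(1+O(\ell^2(\log T)^{-\eta/2})\big)\leqslant\Y_\ell(W+1)^{\ell+1}.
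\]
For $\ell=0$ the final bound follows on taking $w=0$.
\end{proof}

\section{Proof of Proposition \ref{Smooth}}

\begin{proof}
There is nothing to prove if $\lfloor x\rfloor\leqslant y$. Otherwise we replace $x$ by $\lfloor x\rfloor+\frac12$. Write
\[
\lambda=\log_2T,\quad\varepsilon=\frac{1-\Theta}3,\quad\sigma_1=1-2\varepsilon,\quad\sigma_2=1-\varepsilon,\quad F_y(s)=\prod_{p\leqslant y}\Big(1-\frac{f(p)}{p^s}\Big)^{-1},
\]
and take $A=7B+(B+32)/\varepsilon$.

Apply the Borel--Carath\'eodory theorem to circles centred on $\sigma=2$, with radii $2-\sigma_1+1/\lambda$ and $2-\sigma_1$. By \eqref{hyp}, Lemma \ref{Perron} holds with $a=\sigma_1$ and $M\ll z^{1-\sigma_1}\lambda^{B+1}$. Since $z\leqslant y\lambda^{-A}$, we have $My^{\sigma_1}\log y\ll y\lambda^{-30}$. Hence, for $|\tau|\leqslant T$,
\begin{align}
\sum_{y/2<p\leqslant y}f(p)p^{-s}&\ll y^{1-\sigma}\lambda^{-30}&&(\tfrac12\leqslant\sigma\leqslant2),\label{block}\\
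\log F(s)-\log F_y(s)&\ll y^{1-\sigma}\lambda^{-30}&&(\sigma_2\leqslant\sigma\leqslant2).\label{euler}
\end{align}
In both cases the adjustment for higher prime powers is $O(y^{1/2-\sigma})$.

Let $\alpha=\alpha(x,y)<1$ and $V=y^{1-\alpha}$. The primes in $(y/2,y]$ contribute $\gg V$ to \eqref{saddle}, so $V\ll\log x\ll y^{1/2}\lambda^{-A/2}$. As $\log y\leqslant3\lambda$, this gives $\alpha\geqslant\frac12+B(\log\lambda)/\lambda$. Then \eqref{saddle} also gives $\log x\ll V\lambda$. We claim that
\begin{equation}\label{claim}
F(s)-F_y(s)\ll\frac{\zeta(\alpha,y)}{(\lambda\log x)^2}\qquad(\alpha\leqslant\sigma\leqslant2,\ |\tau|\leqslant T).
\end{equation}

Suppose first that $V\leqslant\lambda^6$. Then $\alpha\geqslant\sigma_2$ and $\log x\ll\lambda^7$. By \eqref{euler}, the left side of \eqref{claim} is $\ll\zeta(\alpha,y)\lambda^{-24}$, which is enough.

Now suppose that $V>\lambda^6$. By \eqref{block},
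\[
|F_y(s)|\leqslant\zeta(\alpha,y/2)\exp\big(O(1+V\lambda^{-30})\big).
\]
The same bound holds for $|F(s)|$. For $\sigma\geqslant\sigma_2$ it follows from \eqref{euler}. For $\sigma<\sigma_2$ it follows from \eqref{hyp}, because then $z^{1-\sigma}\lambda^B\leqslant V\lambda^{B-\varepsilon A}$. On the other hand,
\[
\log\frac{\zeta(\alpha,y)}{\zeta(\alpha,y/2)}\gg\frac V\lambda\geqslant V^{5/6},\qquad\lambda\log x\ll V^2 .
\]
This proves \eqref{claim}.

Apply Perron's formula to $F-F_y$ on the line $\sigma=1+1/\log x$, truncated at height $x/2$, and move the line to $\sigma=\alpha$. By \eqref{claim} and Lemma \ref{HT},
\[
\sum_{n\leqslant x}f(n)-\Psi(x,y;f)\ll\log x+\frac{x^\alpha\zeta(\alpha,y)}{\lambda^2\log x}\ll\frac{\Psi(x,y)}{\lambda^2}.
\]
The term $\log x$ is absorbed because $\alpha>\frac12$ and $x>\log T$.
\end{proof}

\section{Proof of Theorem \ref{TwoTerm}}

\begin{proof}
Assume that (i) holds at $\sigma_0$. For large $t$, apply Proposition \ref{Line} to the pair $(n^{-it},t/3)$, with $z=C'\log t\log_2t$. Its hypothesis holds when $C'$ is large enough. This gives the upper bound in (ii), after decreasing $c$. The lower bound is Lemma \ref{Lower}.

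Assume (ii), and take $T=t$ there. For a suitable constant $C$ and $Z=\log_2t+\log_3t+C$, we have $|\zeta^{(\ell)}(1+it)|\leqslant\Y_\ell Z^{\ell+1}$ whenever $\ell\leqslant(\log t)^c$. Let $K$ come from Lemma \ref{Short} with $\sigma_0=(1+\Theta)/2$, and fix $r>0$ with $2r<\min\big(1-\sigma_0,\,c/(2K)\big)$. On the circle $|w|=2r$, that lemma gives
\[
\log\zeta(1+it-w)\ll(\log t)^{2rK}\log_2t\ll(\log t)^{c/2}.
\]
So in the Taylor series of $\zeta(1+it-w)$, evaluated at $w=r$, the terms with $\ell>(\log t)^c$ contribute $o(1)$. By \eqref{gen},
\[
|\zeta(1-r+it)|\leqslant e^\gamma Z\exp\big(E(rZ)\big)+o(1).
\]
Since $E(rZ)\ll(\log t\log_2t)^r/\log_2t$, we conclude that $\mathcal C(1-r)<\infty$.
\end{proof}

\section{Proof of Theorem \ref{ThreeTerm} and Corollary \ref{LamGS}}

\begin{proof}[Proof of Theorem \ref{ThreeTerm}]
By hypothesis, $\mathcal C(\sigma_0)<\infty$ for some $\sigma_0\in(\Theta,1)$, which we fix. We take $\eta$, $X$, $P$, $m$ and $\kappa_j$ from the proof of Proposition \ref{Line}, for the pair $(n^{-it},t/3)$. Put $y=\log t\log_2t$, and now let $Z=\log y$. That proof applies with $z\asymp y$, so \eqref{tail} holds with this $Z$.

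Let $\delta>0$. Choose $0<\varepsilon<\min(\delta,\eta/2)$ with $\mathcal C(1-\varepsilon)<1/\varepsilon+b+\delta$. In what follows, the constants in $O(\delta)$ do not depend on $\delta$ or $\varepsilon$. Let $\theta\in[0,2\pi]$. By the definition of $\mathcal C$, applied at height $t+\theta/Z$, and by Lemma \ref{Short},
\[
\Real\sum_{2\leqslant n\leqslant X}\frac{\Lambda(n)}{n^{1+it}}\Big(\frac ny\Big)^\varepsilon\frac Z{\log n}\,e^{-i\theta(\log n)/Z}\leqslant\frac1\varepsilon+b+\delta+o(1).
\]
Replacing $(Z/\log n)e^{-i\theta(\log n)/Z}$ by $e^{-i\theta}$ changes the sum by $O_\varepsilon(1/Z)$. For $n\leqslant y$ this follows on taking absolute values. For $n>y$ it follows from \eqref{tail} by partial summation. Define
\[
d(n)=\frac{\Lambda(n)}n\big(1-\Real(e^{-i\theta}n^{-it})\big)\geqslant0,\qquad N=\Real\big(e^{-i\theta}m(Z)\big).
\]
By \eqref{tail}, the terms with $n>y$ now contribute $N+O(\varepsilon)$. By the prime number theorem, $\sum_{n\leqslant y}\Lambda(n)n^{-1}(n/y)^\varepsilon=1/\varepsilon+o(1)$. So for large $t$, uniformly in $\theta$,
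\begin{equation}\label{budget}
N-\sum_{n\leqslant y}d(n)(n/y)^\varepsilon\leqslant b+O(\delta).
\end{equation}

Fix $0\leqslant j\leqslant\ell$. For large $t$ and all $u\in[\log2,Z]$ we have $(u/Z)^{j-1}\geqslant e^{\varepsilon(u-Z)}$. This is clear for $j\leqslant1$. For $j\geqslant2$ it holds at both endpoints, and the logarithm of the ratio of the two sides is concave. By \eqref{tail}, the terms with $n>y$ contribute $Z^{j-1}(N+o(1))$ to $\Real(e^{-i\theta}\kappa_j)$. We apply \eqref{budget} with $\theta=\arg\kappa_j$ and obtain
\[
|\kappa_j|\leqslant\sum_{2\leqslant n\leqslant y}\frac{\Lambda(n)}n(\log n)^{j-1}+\big(b+O(\delta)\big)Z^{j-1}.
\]
By the prime number theorem, the sum equals $\log Z+\gamma+o(1/Z)$ for $j=0$, $Z-\gamma+o(1)$ for $j=1$, and $Z^j/j+O(1)$ for $j\geqslant2$. So for some $W=Z+b+O(\delta)$ we have, for the indices up to $\ell$,
\[
|e^{\kappa_0}|\leqslant e^\gamma W,\qquad|\kappa_1|\leqslant W-\gamma,\qquad|\kappa_j|\leqslant W^j/j\quad(j\geqslant2).
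\]

By Lemma \ref{Short} and Cauchy's estimate on $|w|=1/Z$, the $\ell$-th derivatives at $w=0$ of $\zeta(1+it-w)$ and of $e^{P(1-w)}$ differ by $o(1)$. The second is bounded in modulus by the $\ell$-th derivative of $e^{\gamma-\gamma w}W\exp(E(Ww))$. Hence, for $\ell\geqslant1$,
\[
\big|\zeta^{(\ell)}(1+it)\big|\leqslant\Y_\ell W^{\ell+1}-\gamma\ell\,\Y_{\ell-1}W^\ell+o(W^\ell)=\Y_\ell\big(W-\gamma_\ell+o(1)\big)^{\ell+1}.
\]
For $\ell=0$ the same holds without the middle term. As $\delta$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{LamGS}]
Let $\sigma=1-\varepsilon$ with $\varepsilon\to0$. Since $\int_1^\infty u^{-1/\sigma}du=1/\varepsilon-1$, dominated convergence gives $G(\sigma)=1/\varepsilon+C_1-2+o(1)$. So the value of $\mathcal C(\sigma)$ predicted in \eqref{Lam} is
\[
\frac1\varepsilon\big(\varepsilon G(\sigma)\big)^\sigma\sigma^{-2\sigma}=\frac1\varepsilon+C_1+o(1).\qedhere
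\]
\end{proof}

\section{Proof of Theorem \ref{Equiv}}

\begin{proof}
The conjecture clearly implies (S). Statement (M) implies the conjecture, by Proposition \ref{Smooth} with $z=\log T$ and $B+1$ in place of $B$. We prove that (S) implies (M), and that (M) and (D) are equivalent. Write $L=\log t$, $\lambda=\log L$ and $T=t/3$.

\smallskip
\emph{(S) implies (M).} Take $B=A+3$, and let $\sigma$ be in the range of (M). By \cite[Thm 4.11]{T} and partial summation,
\[
\zeta(\sigma+it)\ll L\max_{1\leqslant x\leqslant T}x^{-\sigma}\Psi(x,y),
\]
where $y$ depends on $x$ as in (S). For $\frac12\leqslant a\leqslant1$, Rankin's method gives
\[
\Psi(x,y)\leqslant x^a\zeta(a,y)\leqslant x^a\exp\big(O(\lambda y^{1-a})\big).
\]
If $\log^2x\leqslant L$, we take $a=\sigma$ and obtain $x^{-\sigma}\Psi(x,y)\leqslant\exp(O(\lambda^{A+1}L^{1-\sigma}))$. Otherwise we take $a=\sigma-1/\lambda$. Then
\[
y^{1-a}\ll y^{1/2}L^{1/2-\sigma}\ll\lambda^{A/2-B}\log x\leqslant\lambda^{-3}\log x,
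\]
and so $x^{-\sigma}\Psi(x,y)\leqslant1$. This gives (M).

\smallskip
In the two remaining steps we write $Z_\ell=\log(L+\ell^2)+A\log\lambda$ and $\xi=\log(\ell+1)$. For $\ell\leqslant L$ we have $Z_\ell\leqslant3\lambda$.

\smallskip
\emph{(M) implies (D).} Apply Proposition \ref{Line} with $\sigma_0=(1+\Theta)/2$ and $z=L\lambda^{(B+2)/(1-\sigma_0)}$. This gives $c>0$ such that (D) holds for $\ell\leqslant L^c$, for every sufficiently large $A$.

For $L^c<\ell\leqslant L$, put $r=\xi/Z_\ell$. Since $Z_\ell\geqslant2\xi+A\log\lambda-1$, we have
\[
\frac c3\leqslant r\leqslant\frac12-\frac{A\log\lambda-1}{6\lambda}.
\]
Take $A$ large in terms of $B$ and $c$. On the circle $|s-1-it|=r$, use (M) where $\sigma\leqslant1$ and $\zeta(s)\ll L$ elsewhere. Since $L^r\leqslant(\ell+1)\lambda^{-Ar}$, we get
\[
\log|\zeta(s)|\leqslant2L^r\lambda^B\leqslant\ell/\lambda^2 .
\]
As $E(\xi)\gg\ell/\lambda$, it follows that $|\zeta(s)|\leqslant\ell^{-3}e^{E(\xi)}$ on the circle. Cauchy's estimate and \eqref{saddleY} now give
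\[
\big|\zeta^{(\ell)}(1+it)\big|\leqslant\ell!\,\xi^{-\ell}Z_\ell^\ell\,\ell^{-3}e^{E(\xi)}\leqslant\Y_\ell Z_\ell^{\ell+1}.
\]

\smallskip
\emph{(D) implies (M).} Take $B=A+2$, let $\sigma$ be in the range of (M), and put $r=1-\sigma$. We split the sum in
\[
|\zeta(\sigma+it)|\leqslant\sum_{\ell\geqslant0}\big|\zeta^{(\ell)}(1+it)\big|\frac{r^\ell}{\ell!}
\]
into three ranges. Let $Z=\log(2L\lambda^A)$. By \eqref{gen}, the terms with $\ell\leqslant\sqrt L$ contribute at most
\[
e^\gamma Z\exp\big(E(rZ)\big)\leqslant e^\gamma Z\exp\big(2L^r\lambda^A\big).
\]
For $\sqrt L<\ell\leqslant L$ we have $\xi\geqslant\lambda/2$ and $Z_\ell\leqslant2\xi+(A+1)\log\lambda$. Therefore $rZ_\ell/\xi\leqslant1-(\log\lambda)/\lambda$. By \eqref{saddleY}, the $\ell$-th term is at most
\[
Z_\ell\,e^{\gamma+E(\xi)}(rZ_\ell/\xi)^\ell\leqslant3\lambda\exp\Big(O\Big(\frac\ell\lambda\Big)-\frac{\ell\log\lambda}\lambda\Big),
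\]
and these terms sum to $o(1)$. For $\ell>L$ we use Cauchy's estimate on the circle of radius $1$, where $\zeta(s)\ll t^{1/2}L$. These terms contribute $\ll t^{1/2}L\,2^{-L}=o(1)$. This proves (M).
\end{proof}

\section{Proof of Corollary \ref{Critical}}

\begin{proof}
Keep $L=\log t$ and $\lambda=\log L$. Assume the first hypothesis, and put $M=L^{1/2}\lambda^B$ with $B$ a large constant. By the Phragm\'en--Lindel\"of principle, $\log|\zeta(s)|\leqslant M$ for $\sigma\geqslant\frac12$ and $|\tau-t|\leqslant2L$. By RH and the Borel--Carath\'eodory theorem, $\log\zeta(s)\ll\lambda M$ in the rectangle
\[
\tfrac12+1/\lambda\leqslant\sigma\leqslant1+1/\lambda,\qquad|\tau-t|\leqslant L .
\]
On its right side $\log\zeta(s)\ll\lambda$. So $M^{2(s-1)}e^{(s-it)^2}\log\zeta(s)$ is $O(\lambda)$ on the boundary, and hence inside. Thus $\log\zeta(\sigma+it)\ll\lambda^{B+1}L^{1-\sigma}$ for $\frac12+1/\lambda\leqslant\sigma\leqslant1$. This gives (M), and so the conjecture.

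Now assume the conjecture, and hence (M). Let $d=(B+1)(\log\lambda)/\lambda$. By RH and the Borel--Carath\'eodory theorem, Lemma \ref{Perron} applies to $(n^{-it},t/3)$ with $a=\frac12+d$ and $M\ll L^{1/2}\lambda^{B+1}$. Define $x$ by $x^d=L^{1/4}$, so that $\log x\asymp\lambda^2/\log\lambda$. On RH, the main proposition of \cite{So2} gives
\[
\log\big|\zeta(\tfrac12+it)\big|\leqslant\Real\sum_{2\leqslant n\leqslant x}\frac{\Lambda(n)}{n^{1/2+1/\log x+it}\log n}\,\frac{\log(x/n)}{\log x}+O\Big(\frac L{\log x}\Big).
\]
By the bound for $P_v(0)$ in Lemma \ref{Perron} and partial summation, the sum is $\ll L^{3/4}\lambda^{O(1)}$. The result follows.
\end{proof}

\section{Proof of Theorem \ref{Char}}

\begin{proof}
For (a), apply Proposition \ref{Line} to $(\chi,q)$, with $z$ a large constant multiple of $\log q\log_2q$.

For (b), use the pair $(f,T')=(\chi,q)$ for the Granville--Soundararajan conjecture, and $(f,T')=(\chi(n)n^{-it},6qT)$ for the mixed conjecture. The hypothesis with $Q=3T'$ gives \eqref{hyp} for this pair, with $z=\log T'$ and $B+1$ in place of $B$. If $A$ is the exponent supplied by Proposition \ref{Smooth}, then the conjectured cutoff $y$ with exponent $A+1$ lies in the permitted range. When $y\geqslant x$ the two sums coincide. When $y<x$ the prime $q$ exceeds $y$, so that $\Psi(x,y;\chi_0)=\Psi(x,y)$, and the proposition gives the result.
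\end{proof}

\section{A refined conjecture}

Corollary \ref{LamGS} gives only an upper bound. A large value in the strip says nothing about $p^{it}$ for the very small primes, and these matter on the 1-line. We nevertheless expect equality. The case $\ell=0$ of the following is the conjecture of \cite{GS2}.

\begin{conjecture}
For each fixed $\ell\geqslant0$, as $T\to\infty$,
\[
\max_{T\leqslant t\leqslant2T}\big|\zeta^{(\ell)}(1+it)\big|=\Y_\ell\big(\log_2T+\log_3T+C_1-\gamma_\ell+o(1)\big)^{\ell+1}.
\]
\end{conjecture}

\end{document}
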